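\documentclass[letterpaper,11pt]{article}

\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restated}{Theorem 1}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\cls}[1]{\mathrm{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{No-signaling PCPs for NP do not algebrize}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A no-signaling PCP is a probabilistically checkable proof that remains sound when the answers to each small set of queries are drawn from a separate distribution, subject only to consistency of marginals.
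It was recently proposed that such proofs, if allowed exponential length, could yield succinct non-interactive arguments for all of $\cls{NP}$ from standard assumptions.
For this purpose the honest prover must be efficient, and soundness must survive a small amount of signaling.
The conjecture that was to supply this robustness has been refuted, which leaves the question of whether another analysis or another PCP can succeed.

We give two negative answers.
Here $n$ is the length of the witness.
\begin{enumerate}
\item
No algebrizing construction succeeds.
Relative to a low-degree oracle there is an $\cls{NP}$ relation for which every perfectly complete PCP with an efficient prover and verifier is defeated by a strategy of locality $\Omega(n)$ that signals by only $2^{-\Omega(n)}$ and fails each test with probability only $2^{-\Omega(n)}$.
The proof may have any length and any structure.
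\item
With no oracle, the Hadamard PCP is defeated with the same parameters on a random system of quadratic equations.
\end{enumerate}
Both exponents in the first result are optimal up to constant factors, and the result is false if the honest prover is unbounded.
\end{abstract}

\section{Introduction}

A \emph{succinct non-interactive argument (SNARG)} allows a prover who holds a witness for an $\cls{NP}$ statement to convince a verifier with a single message much shorter than the witness.
Soundness is required only against efficient provers, and the parties may share a reference string chosen in advance.
SNARGs for all of $\cls{NP}$ exist in the random oracle model \cite{Kilian92,Micali00} and can be built from obfuscation \cite{SahaiW14}.
It is a central open problem to obtain them from an assumption such as learning with errors (LWE) alone.

\subsubsection*{No-signaling PCPs, delegation of computation}

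One line of attack begins with a probabilistically checkable proof (PCP).
The verifier encrypts its queries and the prover answers them under the encryption.
A cheating prover is then not bound to a single proof string.
The encryption guarantees only that the distribution of some of the answers is almost unaffected by the remaining queries.
Kalai, Raz, and Rothblum constructed PCPs that are sound against such \emph{no-signaling} strategies and so obtained succinct arguments for deterministic computation \cite{KalaiRR14}.
The method extends to batches of $\cls{NP}$ statements \cite{BrakerskiHK17} and to nondeterministic bounded space \cite{BadrinarayananK+18}, and it can be combined with batch arguments \cite{KalaiVZ21}.
Related ideas give SNARGs from LWE for languages whose no-instances have short propositional refutations \cite{JinKLV24}.
They reach all of $\cls{NP}$ under an additional unprovability assumption \cite{HsiehJLM26}.

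Two parameters matter.
The \emph{locality} $k$ is the number of bits that a strategy must be able to answer at once, and the \emph{error} $\eps$ is the amount by which it may signal.
The length of the resulting argument grows with both $k$ and $\log(1/\eps)$, so both must be much smaller than the witness length $n$.

\subsubsection*{Proofs of exponential length, the low-norm Nullstellensatz}

If the proof is short then the best no-signaling strategy can be found by a linear program of size roughly $2^k$.
Short no-signaling PCPs of small locality are therefore not expected to exist for $\cls{NP}$.
Devadas, Hopkins, Kalai, Kothari, Lombardi, and Mathialagan observed that proofs of \emph{exponential} length appear to escape all of the known barriers \cite{DevadasH+26}.
The prover never writes such a proof down and need only compute one bit of it at a time.
The classical example is the Hadamard PCP of Arora \emph{et al.}~\cite{AroraL+98}, whose no-signaling soundness was first studied by Chiesa, Manohar, and Shinkar \cite{ChiesaMS19}.

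Devadas \emph{et al.}\ gave a candidate SNARG for $\cls{NP}$ and proved it sound under LWE and a conjecture about real polynomials, the \emph{low-norm Nullstellensatz hypothesis}.
A refutation with small coefficients tolerates small violations of the constraints that it uses, and this is what permits a nonzero error $\eps$.
The hypothesis was disproved by Jin \cite{Jin26}, and Lombardi gave further counterexamples that also cover several of its generalizations \cite{Lombardi26}.
These works concern Nullstellensatz proofs for particular ideals.
They leave the underlying question open:
\begin{quote}
Does $\cls{NP}$ have a PCP, of any length, with an efficient honest prover, that is sound against approximately no-signaling strategies with $k+\log(1/\eps)\ll n$?
\end{quote}

\subsubsection*{Algebrization, our results}

We consider this question for a very weak form of soundness, in the spirit of Ref.~\cite{DevadasH+26}.
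Every strategy must fail \emph{some} test of the verifier with probability greater than $\eps$, no matter how rarely that test is chosen.
An unconditional negative answer for all PCPs would imply $\cls{NP}\neq\cls{coNP}$ (Section \ref{sec:conclusion}), and we do not obtain one.
We prove a negative answer in the algebrization framework of Aaronson and Wigderson \cite{AaronsonW09}.
There the algorithms may query a low-degree extension of the oracle, so that arithmetization, low-degree testing, and the sum-check protocol are all available.

\begin{theorem}[No-signaling PCPs for $\cls{NP}$ do not algebrize]
\label{thm:main}
There exist a language $A$, with at most one string of each length, and an extension $\tilde A$ of $A$ of individual degree two, with the following property.
Consider any perfectly complete PCP for the relation $R^A=\{(1^n,w): w\in A\cap\bits^n\}$ whose prover and verifier have oracle access to $\tilde A$ and run in time $2^{n/100}$, and whose verifier reads at most $n/10$ bits.
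For infinitely many no-instances $1^n$ there is an $(n/10,2^{-n/10})$-no-signaling strategy that is accepted with probability at least $1-2^{-n/10}$ for every choice of the verifier's coins.
\end{theorem}

The model is generous to the designer of the PCP.
The proof may list the value on the witness of every small oracle circuit.
The verifier may apply any efficiently computable local test that honest proofs always pass, so every valid step of a propositional or algebraic argument about these circuits is available as a test.
The soundness analysis may be as inefficient as one likes.
Theorem \ref{thm:main} also holds for multilinear oracles over the fields $\F_{2^r}$, which are the oracles of affine relativization \cite{AydinliogluB18}.

None of the three requirements in the question can be dropped.
Weakly sound PCPs for $R^A$ exist with locality $n$, with error $2^{-n-3}$, or with an unbounded prover (Proposition \ref{prop:tight}).
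In particular, Theorem \ref{thm:main} is not a consequence of the verifier's limited access to the oracle, which is the source of earlier relativized impossibility results for PCPs and succinct arguments \cite{ChiesaL20,BarbaraCG24}.
It also differs from the known barriers for SNARGs \cite{GentryW11,ChenJ26}, which restrict the security reduction and require either adaptive soundness or a short reference string.

The Hadamard PCP works directly with a system of equations, so we treat it separately and with no oracle.

\begin{theorem}[The Hadamard PCP is not weakly sound]
\label{thm:hadamard}
With probability $1-o(1)$, a system of $2n$ uniformly random quadratic equations in $n$ variables over $\F_2$ is unsatisfiable and yet admits an $(n/50,2^{-n/50})$-no-signaling strategy with the following property.
Suppose that a test reads at most $n/50$ bits and accepts the Hadamard proof of every solution to some $n/50$ linear combinations of the equations.
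Then it accepts the strategy with probability at least $1-2^{-n/50}$.
\end{theorem}

The tests in Theorem \ref{thm:hadamard} include the usual linearity, tensor, and equation tests and their repetitions.
The closest earlier result is Jin's lower bound on the coefficients of Nullstellensatz refutations \cite{Jin26}, from which we take the idea of controlling Fourier coefficients by the rank of a quadratic form.
The dual of a Nullstellensatz lower bound is a linear functional that need not be nonnegative.
Theorem \ref{thm:hadamard} supplies genuine probability distributions, and so it excludes every soundness analysis for these tests.

\subsubsection*{Techniques}

Theorem \ref{thm:main} is proven by constructing a cheating strategy for a random oracle that has no witness.
Given a set $S$ of positions in the proof, the strategy first learns a relatively small part of the oracle.
It then imagines another oracle that agrees with this part and has a planted witness, and it answers as the honest prover would in the imagined world.
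Different sets $S$ lead to different imagined worlds, and the difficulty is to show that their answers are consistent.

Several ingredients have well-known precedents.
Imitating a planted distribution is the principle behind pseudo-calibration \cite{BarakH+19}.
Learning the important part of an oracle follows the heavy-query attacks of Impagliazzo and Rudich and of Barak and Mahmoody \cite{ImpagliazzoR89,BarakM09}.
Bounds that hold for every short string chosen after the oracle are the subject of presampling \cite{Unruh07,CorettiD+18}, and they are often proven by playing many instances at once \cite{ChungG+20}.
Two features of our setting require more.
\begin{itemize}
\item
Values of a low-degree polynomial are linearly dependent, so a set of queries can be important even though each member is asked with negligible probability.
Our learner therefore looks for whole sets that are likely to be linearly correlated with the prover's queries.
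Its progress is measured by the entropy that remains in those queries (Section \ref{sec:strategy:learner}).
\item
Consistency must hold for \emph{all} sets $S$, of which there are far more than $2^n$.
The natural coupling of a null oracle with a planted one fails with probability at least $2^{-n}$, which is too large for a union bound.
We plant \emph{many} witnesses in one oracle, prove that the prover's average answer is sharply concentrated, and carry this bound back to the null oracle by a pointwise domination of measures.
The outcome is a ``stability'' theorem (Theorem \ref{thm:stability}) with doubly exponentially small failure probability.
\end{itemize}
Section \ref{sec:hadamard} applies the same plan to the Hadamard PCP, and Section \ref{sec:conclusion} describes what our results do not cover.

\section{Preliminaries}
\label{sec:defs}

\subsection{Definition of PCPs and no-signaling strategies}

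A \emph{PCP} for a relation $R$ is a pair of algorithms $(\Pi,V)$.
The \emph{prover} $\Pi$ receives an instance, a witness $w$, a random string $\omega$, and a \emph{position} $q$, and it outputs the $q$th bit of the proof.
The \emph{verifier} $V$ receives the instance and a string $\rho$ of coins.
It selects a set $S$ of positions, reads the bits at those positions, and accepts or rejects.
Its behavior for a fixed $\rho$ is called a \emph{test}.
The PCP is \emph{perfectly complete} if $V$ accepts for all $(\rho,\omega)$ whenever $w$ is a valid witness.
If both algorithms run in time $t$ then we take $\rho,\omega\in\bits^t$ and let the positions be the strings of length at most $t$.
A proof over a larger alphabet is regarded as a string of bits.

Distance between distributions always means total variation distance, and it is denoted by $\|\cdot\|$.

\begin{defn}
A \emph{$(k,\eps)$-no-signaling strategy} assigns to each set $S$ of at most $k$ positions a distribution $F_S$ on $\bits^S$, in such a way that for all $S'\subseteq S$ the marginal of $F_S$ on $S'$ is within distance $\eps$ of $F_{S'}$.
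A PCP that reads at most $k$ bits is \emph{$(k,\eps)$-weakly sound} if, for every no-instance and every such strategy, some test rejects with probability greater than $\eps$ when its answers are drawn from $F_S$.
\end{defn}

Weak soundness follows from ordinary soundness against these strategies, even with soundness error close to one.

\subsection{Algebraic oracles}

An \emph{extension} $\tilde A$ of a language $A$ specifies, for each length $n$ and each finite field $\F$, a polynomial in $n$ variables over $\F$ that agrees on $\bits^n$ with the indicator of $A$ \cite{AaronsonW09}.
Our polynomials have degree at most two in each variable.
A query names a field and a point and returns the value of the polynomial.
An algorithm that runs in time $t$ can query only lengths up to $t$ and fields of order up to $2^t$.

The next proposition shows that each hypothesis of Theorem \ref{thm:main} is needed.
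It is not used elsewhere.

\begin{proposition}
\label{prop:tight}
Let $A$ have at most one string of each length and let $\tilde A$ have individual degree two.
Then $R^A$ has perfectly complete, $(k,\eps)$-weakly sound PCPs with a polynomial-time verifier in each of the following cases:
\begin{enumerate}
\item $k=n$, $\eps=1/2$, and a polynomial-time prover.
\item $k=3$, $\eps=2^{-n-3}$, and a polynomial-time prover.
\item $k=O(\log n)$, $\eps=1/(100n)$, and an unbounded prover.
\end{enumerate}
\end{proposition}

\begin{proof}
For item 1 the proof is the witness.

For item 2 the proof has a bit $b_y$ for each string $y$ of length at most $n$, which says whether $y$ is a prefix of $w$.
The tests are $b_\emptyset=1$, $b_y\le b_{y0}+b_{y1}$, and, at length $n$, $b_y\le A(y)$.
Suppose that a strategy passes each test with probability $1-\eps$ on a no-instance, and let $p_y$ be the probability that it answers $b_y=1$ when asked this bit alone.
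Then $p_y\le p_{y0}+p_{y1}+4\eps$, and $p_y\le\eps$ at length $n$.
Hence $1-\eps\le p_\emptyset\le5\cdot2^n\eps=5/8$, a contradiction.

For item 3 we use sum-check \cite{LundF+92} modulo a prime $p\in(8n,16n]$.
The proof lists $c(r)=\sum_{y\in\bits^{n-j}}\tilde A(r,y)$ for all $r\in\F_p^j$ and $0\le j\le n$.
There are tests that $c(\emptyset)=1$ and that $c(r)=\tilde A(r)$ when $j=n$.
For each $(r,a)$ there is a test that $c(r)=c(r,0)+c(r,1)$ and that $c(r,a)$ is the value at $a$ of the quadratic through $c(r,0),c(r,1),c(r,2)$.
Suppose again that a strategy passes each test with probability $1-\eps$ on a no-instance, and let $e(r)$ be the probability that it misreports $c(r)$ when asked this symbol alone.
When it is asked $c(r),c(r,0),c(r,1),c(r,2)$, the quadratic is wrong with probability at least $e(r)-3\eps$.
A wrong quadratic is right at no more than two points, so the average of $e(r,a)$ over $a$ is at least $e(r)-6\eps-2/p$.
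As $e(\emptyset)\ge1-\eps$, some $r\in\F_p^n$ has $e(r)>1/2$, contrary to the test at $r$.
\end{proof}

\subsection{Planting problems}
\label{sec:defs:planting}

We need only a few properties of algebraic oracles, which we now isolate.
A \emph{planting problem} consists of the following:
\begin{itemize}
\item a finite abelian group $\Omega$ of \emph{oracles} and a subgroup $Z$ of \emph{null} oracles;
\item a finite set $X$ of \emph{witnesses} and an element $\delta_x\in\Omega$ for each $x\in X$;
\item a finite set of \emph{queries}, each of which is a homomorphism from $\Omega$ to a finite abelian group.
\end{itemize}
For a tuple $\vec x=(x_1,\dots,x_j)$ write $\Omega_{\vec x}=Z+\delta_{x_1}+\dots+\delta_{x_j}$.
Thus $\Omega_x$ is the set of oracles in which the single witness $x$ is planted.

A set $H$ of queries \emph{exposes} $x$ if no element of $\Omega_x$ vanishes on all of $H$.
Any superset of $H$ then exposes $x$ as well.
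The problem is \emph{$\beta$-hiding} if every $H$ exposes at most a $\beta|H|$ fraction of $X$.

A \emph{transcript} $\tau$ is a set of queries, called its \emph{domain}, together with an answer to each.
We write $P\models\tau$ if the oracle $P$ gives these answers, and $Z_\tau=\{P\in Z:P\models\tau\}$.
The transcript is \emph{null} if $Z_\tau$ is nonempty.

If the domain of $\tau$ does not expose $x$, then translation by an element of $\Omega_x$ that vanishes on this domain is a bijection
\begin{equation}
\label{eq:translate}
  \{P\in\Omega_{\vec x}:P\models\tau\}\longrightarrow\{P\in\Omega_{(\vec x,x)}:P\models\tau\}
\end{equation}
for every tuple $\vec x$, including the empty one.

Fix $n$ and a time bound $t$, and let $\eq_w$ be the multilinear polynomial that is $1$ at $w$ and $0$ elsewhere on $\bits^n$.
In both of the following problems $X=\bits^n\times\bits^t$.
The second coordinate holds the prover's random string, and $\delta_{(w,\omega)}$ depends only on $w$.
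\begin{description}
\item[Quadratic oracles.]
An element of $\Omega$ is a family $(P_\F)$ of $n$-variate polynomials of individual degree at most two, one for each field of order at most $2^t$.
It is null if every $P_\F$ vanishes on $\bits^n$.
The element $\delta_{(w,\omega)}$ is $\eq_w$ over every field, and the queries are point evaluations.
\item[Multilinear oracles.]
An element of $\Omega$ is a function $B:\bits^n\times\bits^n\to\F_2$.
It is null if $B(y,y)=0$ for all $y$.
The element $\delta_{(w,\omega)}$ is the indicator of $(w,w)$, and the queries evaluate the multilinear extension of $B$ at points over $\F_{2^r}$ with $r\le t$.
\end{description}

The following is essentially a lemma of Aaronson and Wigderson \cite{AaronsonW09}.

\begin{proposition}
\label{prop:hiding}
Both planting problems are $t2^{-n}$-hiding.
\end{proposition}

\begin{proof}
Consider quadratic oracles, and suppose that $H$ contains $h_\F$ queries over $\F$.
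The multilinear polynomials over $\F$ that vanish at these points form a subspace of codimension at most $h_\F$.
Evaluations at distinct Boolean points are linearly independent, so this subspace has at most $h_\F$ common zeros in $\bits^n$.
Hence, for all but $|H|$ strings $w$, there is for every $\F$ a polynomial $m_\F$ in the subspace with $m_\F(w)=1$.
The family $(m_\F\cdot\eq_w)$ lies in $\Omega_{(w,\omega)}$ and vanishes on $H$.

For multilinear oracles, consider the functions $m:\bits^n\to\F_2$ whose multilinear extension vanishes at the first half of each query in $H$.
They form an $\F_2$-subspace of codimension at most $t|H|$.
For all but $t|H|$ strings $w$, some such $m$ has $m(w)=1$, and we take $B(y,y')=m(y)\eq_w(y')$.
\end{proof}

\section{A stability theorem for planted oracles}
\label{sec:stability}

Throughout this section we fix a $\beta$-hiding planting problem and a \emph{reader} $G$.
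A reader specifies, for each $x\in X$, a deterministic decision tree that queries an oracle $P\in\Omega$ and produces an output $G(P,x)$.
Each tree makes at most $s$ queries, each query has at most $2^s$ possible answers, and the outputs lie in a common set of size at most $2^k$.
Let $Q(P,x)$ be the set of queries made.
In the application, $G$ is the honest prover computing $k$ bits of its proof.

\subsection{Planting on top of a transcript}

Let $\tau$ be a null transcript with domain $H$.
For $j\ge0$ define a measure on pairs $(\vec x,P)\in X^j\times\Omega$ by
\[
  \mu_\tau^j(\vec x,P)=
  \begin{cases}
    \dfrac1{|X|^j\,|Z_\tau|} & \text{if $H$ exposes no entry of $\vec x$, $P\in\Omega_{\vec x}$, and $P\models\tau$,}\\[2mm]
    0&\text{otherwise.}
  \end{cases}
\]
By \eqref{eq:translate} its total mass is $(1-\theta)^j$, where $\theta\le\beta|H|$ is the fraction of $X$ exposed by $H$.
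When $\theta<1$, let $\nu_\tau$ be $\mu_\tau^1$ normalized to a probability distribution, and let $D_\tau$ be the distribution of $G(P,x)$ for $(x,P)$ drawn from $\nu_\tau$.
Thus $D_\tau$ is what the reader would output if a random witness were planted in a random oracle that agrees with $\tau$.

A \emph{continuation} of $\tau$ is a deterministic algorithm that adaptively queries a uniformly random element of $Z_\tau$.
Its \emph{result} is the null transcript $\tau^*$ consisting of $\tau$ and all of the new queries and answers.

\begin{proposition}[Domination]
\label{prop:domination}
For every continuation and every $j$, the inequality $\E\mu_{\tau^*}^j\le\mu_\tau^j$ holds pointwise.
\end{proposition}

\begin{proof}
A possible result $\tau^*$ occurs with probability $|Z_{\tau^*}|/|Z_\tau|$.
Distinct results contradict each other, so any $P\in\Omega$ agrees with at most one.
If $\mu^j_{\tau^*}(\vec x,P)$ is nonzero then so is $\mu_\tau^j(\vec x,P)$, and the ratio of the first to the second is $|Z_\tau|/|Z_{\tau^*}|$.
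\end{proof}

\subsection{Definition of stable transcripts}

For sets $Q,H$ of queries define the group
\[ I(Q\mid H)=\{z|_Q : z\in Z,\ z|_H=0\}. \]
If $P$ is uniform in a coset of $Z$, subject to given answers on $H$, then $P|_Q$ is uniform in a coset of $I(Q\mid H)$.
We say that $Q$ \emph{collides with $U$ over $H$} if the subgroup $I(Q\mid H\cup U)$ is strictly smaller than $I(Q\mid H)$.
In that case every superset of $Q$ also collides with $U$ over $H$.

\begin{defn}
A null transcript $\tau$ with domain $H$ is \emph{$(K,\eps)$-stable} if every set $U$ of at most $K$ queries satisfies
\[ \mu_\tau^1\{(x,P): Q(P,x)\text{ collides with $U$ over $H$}\}\le\eps. \]
\end{defn}

\subsubsection*{Intuition}

Stability says that no $K$ further queries are likely to reveal anything about what the reader sees.
We need the stronger conclusion that $D_\tau$ hardly moves even after many more than $K$ further queries, except with extremely small probability.

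Imagine that $M=K/s$ witnesses are planted in one oracle and that the reader is run on each in turn.
The earlier runs make at most $K$ queries in all, so by stability each run behaves almost like a fresh sample from $D_\tau$.
The empirical distribution of the $M$ outputs is therefore close to $D_\tau$, except with probability exponentially small in $M$.
On the other hand, given a long continuation $\tau^*$, the expected empirical distribution is close to $D_{\tau^*}$.
So $D_{\tau^*}$ can seldom be far from $D_\tau$.

This reasoning breaks down when one run exposes another run's witness, an event that is unlikely but not nearly unlikely enough.
We discard such outcomes.
Doing so changes an expectation only slightly, and it can only improve an upper bound on a tail.

\subsection{The stability theorem}

Call $(x_1,\dots,x_M,P)$ \emph{clean over $H$} if, for each $i$, the set $H\cup\bigcup_{j\ne i}Q(P,x_j)$ does not expose $x_i$.
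For a set $\cA$ of outputs, let $f_\cA(\vec x,P)$ be the fraction of indices $j$ with $G(P,x_j)\in\cA$, and let
\[ v_\tau(\cA)=\mu_\tau^1\{(x,P):G(P,x)\in\cA\}. \]
The proof below relies on Lemmas \ref{lm:mean} and \ref{lm:tail}, which are proven in Section \ref{sec:stability:lemmas}.

\begin{theorem}[Stability theorem]
\label{thm:stability}
Let $0<\eps<1$, and let $M,T$ be positive integers with $2M\beta(T+Ms)\le\eps$.
Let $\tau$ be $(Ms,\eps)$-stable.
For every continuation of $\tau$,
\[
  \Pr\bigl[\text{$\tau^*$ has at most $T$ queries and }\|D_{\tau^*}-D_\tau\|>5\eps\bigr]
  \le 2^{2^k}\cdot\frac{e^{-2\eps^2M}}{\eps}.
\]
\end{theorem}

\begin{proof}
Let $H$ and $H^*$ be the domains of $\tau$ and $\tau^*$, and put $\eta=\beta(T+Ms)\le\eps/(2M)$.
Fix a set $\cA$ of outputs.
Let $\mathcal B$ be the set of pairs $(\vec x,P)\in X^M\times\Omega$ that are clean over $H$ and have $f_\cA\ge v_\tau(\cA)+2\eps$.
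Proposition \ref{prop:domination} and Lemma \ref{lm:tail} give
\begin{equation}
\label{eq:small}
  \E\mu^M_{\tau^*}(\mathcal B)\le\mu_\tau^M(\mathcal B)\le e^{-2\eps^2M}.
\end{equation}

Now suppose that $|H^*|\le T$ and $D_{\tau^*}(\cA)-D_\tau(\cA)>5\eps$.
The measure $\mu^1_{\tau^*}$ has mass at least $1-\eta$, so $D_{\tau^*}(\cA)\le v_{\tau^*}(\cA)+\eta$.
Also $D_\tau(\cA)\ge v_\tau(\cA)$.
Hence $v_{\tau^*}(\cA)\ge v_\tau(\cA)+4\eps$.
A pair that is clean over $H^*$ is clean over $H$, so Lemma \ref{lm:mean} gives
\[
  v_{\tau^*}(\cA)-2M\eta\le\int_{\text{clean over }H^*}f_\cA\,d\mu^M_{\tau^*}\le v_\tau(\cA)+2\eps+\mu^M_{\tau^*}(\mathcal B).
\]
It follows that $\mu^M_{\tau^*}(\mathcal B)\ge\eps$.
By \eqref{eq:small} and Markov's inequality, this happens with probability at most $e^{-2\eps^2M}/\eps$.
A union bound over the at most $2^{2^k}$ sets $\cA$ completes the proof.
\end{proof}

\subsection{Lemmas used in the stability theorem}
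\label{sec:stability:lemmas}

We identify each node of a decision tree with the transcript that leads to it.

\begin{lemma}[Clean plantings have the right mean]
\label{lm:mean}
Let $\tau$ be a null transcript with domain $H$, and let $\beta(|H|+Ms)\le\eta\le1$.
For every set $\cA$ of outputs,
\[ \int_{\text{\rm clean over }H}f_\cA\,d\mu^M_\tau\ge v_\tau(\cA)-2M\eta. \]
\end{lemma}

\begin{proof}
Fix a witness $x_1$ that is not exposed by $H$, and fix a leaf $\kappa$ of its tree, with domain $Q$.
For at least a $1-M\eta$ fraction of the tuples $(x_2,\dots,x_M)$, no entry is exposed by $H\cup Q$.
For these tuples, \eqref{eq:translate} shows that $\Omega_{\vec x}$ and $\Omega_{x_1}$ contain equally many oracles that agree with both $\tau$ and $\kappa$.
Summing over $x_1$ and over the leaves with output in $\cA$, we obtain
\[ \mu_\tau^M\{G(P,x_1)\in\cA\}\ge(1-M\eta)\,v_\tau(\cA). \]
The measure $\mu_\tau^M$ is symmetric in $x_1,\dots,x_M$, so $\int f_\cA\,d\mu_\tau^M\ge v_\tau(\cA)-M\eta$.

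It remains to show that the pairs that are not clean have mass at most $M\eta$.
Fix witnesses $x_1,\dots,x_{M-1}$ that are not exposed by $H$, and fix a leaf of each of their trees.
The set $H$ together with the domains of these leaves exposes at most an $\eta$ fraction of $X$.
For every other choice of $x_M$, planting $x_M$ does not change the number of oracles that agree with $\tau$ and the leaves, again by \eqref{eq:translate}.
So the pairs that meet the cleanness condition for $i=M$ have $\mu_\tau^M$-measure at least $1-\eta$ times the mass of $\mu_\tau^{M-1}$.
The mass of $\mu_\tau^{M-1}$ lies between the mass of $\mu_\tau^M$ and $1$.
The pairs that violate the condition for $i=M$ therefore have measure at most $\eta$, and by symmetry the same holds for every $i$.
\end{proof}

\begin{lemma}[Clean plantings are concentrated]
\label{lm:tail}
Let $\tau$ be $(Ms,\eps)$-stable with domain $H$.
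For every set $\cA$ of outputs,
\[ \mu_\tau^M\{\text{\rm clean over $H$ and }f_\cA\ge v_\tau(\cA)+2\eps\}\le e^{-2\eps^2M}. \]
\end{lemma}

\begin{proof}
Put $p=v_\tau(\cA)+\eps$.
We may assume that $p<1$, as otherwise the set in question is empty.
Call a leaf \emph{accepting} if its output is in $\cA$.

A \emph{history} of length $j$ is a sequence $h=(x_1,\kappa_1,\dots,x_j,\kappa_j)$ in which $\kappa_i$ is a leaf of the tree for $x_i$, with domain $Q_i$.
It is \emph{clean} if no $x_i$ is exposed by $H\cup\bigcup_{i'\ne i}Q_{i'}$.
Every prefix of a clean history is clean.
The \emph{weight} of $h$ is
\[ W(h)=\frac{|\{P\in\Omega_{(x_1,\dots,x_j)}:P\models\tau,\kappa_1,\dots,\kappa_j\}|}{|X|^j\,|Z_\tau|}. \]
The empty history has weight $1$.
The quantity to be bounded is the total weight of the clean histories of length $M$ that have at least $(p+\eps)M$ accepting leaves.

Let $h$ be a clean history of length $j<M$.
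We claim that
\begin{enumerate}
\item[(a)] its clean extensions of length $j+1$ have total weight at most $W(h)$, and
\item[(b)] those whose last leaf is accepting have total weight at most $pW(h)$.
\end{enumerate}
Put $U=Q_1\cup\dots\cup Q_j$, so that $|U|\le Ms$.
In a clean extension $(h,x,\kappa)$ the witness $x$ is not exposed by $H\cup U$.
For such an $x$ let
\[
  C_x=\{P\in\Omega_{(x_1,\dots,x_j,x)}:P\models\tau,\kappa_1,\dots,\kappa_j\},
  \qquad
  B_x=\{P\in\Omega_x:P\models\tau\}.
\]
By \eqref{eq:translate}, the size of $C_x$ equals the numerator of $W(h)$.
Both claims are thus trivial if $W(h)=0$.
Otherwise
\begin{equation}
\label{eq:extend}
  W(h,x,\kappa)=\frac{W(h)}{|X|}\Pr_{P\in C_x}[P\models\kappa],
\end{equation}
and (a) follows by summing over $x$ and $\kappa$.

To prove (b), call a set $Q$ of queries \emph{safe} if it does not collide with $U$ over $H$ and if $H\cup Q$ exposes none of $x_1,\dots,x_j$.
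For safe $Q$, the answers $P|_Q$ have the same distribution whether $P$ is uniform in $C_x$ or in $B_x$.
Indeed, the two distributions are uniform on cosets of $I(Q\mid H\cup U)$ and $I(Q\mid H)$, and these groups are equal.
To see that the cosets are also equal, take any $P\in C_x$ and subtract, for each $i\le j$, an element of $\Omega_{x_i}$ that vanishes on $H\cup Q$.
The result lies in $B_x$ and agrees with $P$ on $Q$.

Call a node of the tree for $x$ \emph{safe} if its domain is safe.
Each safe node is reached with the same probability under $C_x$ and $B_x$, and the root is safe.
Call a safe node \emph{critical} if adding the query made at that node causes its domain to collide with $U$ over $H$.
A run passes through at most one critical node, and if it does so then its final set of queries collides with $U$ over $H$.

If $(h,x,\kappa)$ is clean, then $H$ together with the domain of $\kappa$ exposes none of $x_1,\dots,x_j$.
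So either $\kappa$ is safe or the path to $\kappa$ contains a critical node.
Therefore
\[
  \sum_{\substack{\kappa\text{ accepting}\\(h,x,\kappa)\text{ clean}}}\ \Pr_{P\in C_x}[P\models\kappa]
  \le\Pr_{P\in B_x}[G(P,x)\in\cA]+\Pr_{P\in B_x}[Q(P,x)\text{ collides with $U$ over $H$}].
\]
Divide by $|X|$ and sum over the witnesses $x$ under consideration, none of which is exposed by $H$.
The first term contributes at most $v_\tau(\cA)$, and by stability the second contributes at most $\eps$.
Claim (b) now follows from \eqref{eq:extend}.

Let $a(h)$ be the number of accepting leaves in $h$.
By (a), (b), and induction on the length, every $\lambda>0$ satisfies
\[
  \sum_{h\text{ clean, of length }M}W(h)\,e^{\lambda a(h)}\le\bigl(1+p(e^\lambda-1)\bigr)^M\le e^{M(\lambda p+\lambda^2/8)},
\]
where the last step is Hoeffding's lemma.
Taking $\lambda=4\eps$ shows that the histories with $a(h)\ge(p+\eps)M$ have total weight at most $e^{-2\eps^2M}$.
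\end{proof}

\section{A cheating strategy for every PCP}
\label{sec:strategy}

We now prove Theorem \ref{thm:main}.
Section \ref{sec:strategy:learner} shows that a stable transcript can be found with few queries.
Section \ref{sec:strategy:def} uses these transcripts to define a strategy at one input length, and Section \ref{sec:strategy:oracle} assembles the oracle.

\subsection{The learning algorithm}
\label{sec:strategy:learner}

The algorithm appears in Figure \ref{fig:learner}.
Stability is a property of the transcript and the reader alone, so it can be checked without querying the oracle.
The algorithm halts because each set $U$ that it selects contains a new query.

\begin{figure}[ht]
\hrule
\medskip
Given a reader $G$, parameters $M,\eps$, and access to a null oracle:
\begin{enumerate}
\item Let $\tau$ be the empty transcript.
\item Repeat until $\tau$ is $(Ms,\eps)$-stable for $G$:
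\begin{enumerate}
\item Let $U$ be the first set of at most $Ms$ queries, in some fixed order, that violates stability.
\item Ask every query in $U$ and add the answers to $\tau$.
\end{enumerate}
\item Return $\tau$.
\end{enumerate}
\hrule
\caption{Algorithm that finds a stable transcript.}
\label{fig:learner}
\end{figure}

\begin{proposition}
\label{prop:learner}
Let $\sigma$ be a positive integer.
On a uniformly random null oracle, the algorithm of Figure \ref{fig:learner} makes more than $\sigma\lceil2s^2/\eps\rceil Ms$ queries with probability at most $2^{-\sigma}$.
\end{proposition}

\begin{proof}
For a null transcript $\tau$ with domain $H$ define
\[ \Phi(\tau)=\int\log_2\bigl|I(Q(P,x)\mid H)\bigr|\,d\mu_\tau^1(x,P), \]
so that $0\le\Phi(\tau)\le s^2$.
Suppose that an iteration selects $U$ and extends $\tau$ to $\tau'$.
Given $\tau$, the oracle is uniform in $Z_\tau$, so Proposition \ref{prop:domination} applies and yields
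\[ \E\Phi(\tau')\le\int\log_2\bigl|I(Q(P,x)\mid H\cup U)\bigr|\,d\mu_\tau^1(x,P)\le\Phi(\tau)-\eps. \]
The second inequality holds because a proper subgroup has index at least two, and collisions have measure greater than $\eps$.

From any transcript, then, the expected number of remaining iterations is at most $s^2/\eps$.
The algorithm halts within the next $\lceil2s^2/\eps\rceil$ iterations with probability at least $1/2$.
Apply this bound to $\sigma$ consecutive blocks of iterations.
\end{proof}

\subsection{The strategy at one input length}
\label{sec:strategy:def}

Fix a pair $(\Pi,V)$ and a large $n$, and put
\[ t=\lfloor2^{n/100}\rfloor,\qquad k=\lfloor n/10\rfloor,\qquad\eps=2^{-n/10}/10. \]
Fix the oracle at all lengths other than the one in question.
What remains is an element of $\Omega$ in one of the planting problems of Section \ref{sec:defs:planting}.
We cut off any run that exceeds $t$ steps or reads more than $k$ bits, and give it a default output.
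The two algorithms are then defined on every element of $\Omega$.

For a set $S$ of at most $k$ positions, let $G_S(P,(w,\omega))$ be the bits at the positions in $S$ of the proof that $\Pi$ computes from $w$ and $\omega$ with oracle $P$.
This is a reader with $s=nt$.
Choose
\[
  \sigma=nt^2,\qquad
  M=\left\lceil\frac{2^k+\sigma+n}{\eps^2}\right\rceil,\qquad
  N=\sigma\left\lceil\frac{2s^2}\eps\right\rceil Ms,\qquad
  T=tN+2^kt.
\]
Up to factors polynomial in $n$, we have $M\le2^{0.3n}$, $N\le2^{0.45n}$, and $Ms\le T\le2^{0.46n}$.
Proposition \ref{prop:hiding} allows $\beta=2^{-0.99n}$.
So $2M\beta(T+Ms)$ is at most $2^{-0.23n}\mathrm{poly}(n)$, which is less than $\eps$ for large $n$.
Thus Theorem \ref{thm:stability} applies, and by the choice of $M$ its bound is at most $2^{-\sigma}$.

Given a null oracle $P_0$, let $\tau_S$ be the transcript that the algorithm of Figure \ref{fig:learner} returns for $G_S$.
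The strategy is
\[ F_S=\text{the distribution of $G_S(P,x)$ for $(x,P)$ drawn from $\nu_{\tau_S}$}. \]
For coins $\rho$, let $\pi_\rho$ be the transcript obtained by running $V$ on $P_0$ once for each possible vector of answers from the proof.
It has at most $2^kt$ queries.
On any oracle that agrees with $\pi_\rho$, the verifier with coins $\rho$ performs the same test as on $P_0$.

We prove more than the no-signaling condition: any $t$ of the distributions $F_S$ are simultaneously close to the marginals of one distribution on honest proofs.

\begin{proposition}[The strategy is locally honest]
\label{prop:honest}
For large $n$ there is a null oracle $P_0$ for which every $F_S$ is defined and the following holds.
For all coins $\rho$ and all sets $S_1,\dots,S_t$ of at most $k$ positions, there is a distribution $\nu$ on pairs $(x,P)$ with $P\in\Omega_x$ and $P\models\pi_\rho$ such that, for each $i$, the distribution of $G_{S_i}(P,x)$ under $\nu$ is within distance $5\eps$ of $F_{S_i}$.
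\end{proposition}

\begin{proof}
Choose $P_0$ uniformly from $Z$.
By Proposition \ref{prop:learner}, each $\tau_S$ has more than $N$ queries with probability at most $2^{-\sigma}$.

Fix $\rho$, the sets $S_1,\dots,S_t$, and an index $i$.
Let $\tau^*=\pi_\rho\cup\tau_{S_1}\cup\dots\cup\tau_{S_t}$ and $\nu=\nu_{\tau^*}$.
Condition on $\tau_{S_i}$.
This transcript is stable for $G_{S_i}$, the oracle $P_0$ is uniform among the null oracles that agree with it, and $\tau^*$ is the result of a continuation.
By Theorem \ref{thm:stability}, the probability is at most $2^{-\sigma}$ that $\tau^*$ has at most $T$ queries and yet the conclusion fails for $i$.

There are at most $2^{(t+1)k}$ sets $S$.
The number of bad events that we have listed is therefore at most $2^{(t+1)k}+t\,2^t\,2^{(t+1)kt}$, which is less than $2^\sigma$.
Some $P_0$ avoids them all.
For this oracle every $\tau_S$ has at most $N$ queries and every $\tau^*$ has at most $T$.
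As $\beta T<1$, all of the distributions are defined, and the conclusion holds in every case.
\end{proof}

\subsection{Construction of the oracle}
\label{sec:strategy:oracle}

A diagonalization now yields the main theorem.

\begin{restated}
There exist a language $A$, with at most one string of each length, and an extension $\tilde A$ of individual degree two, relative to which no perfectly complete PCP for $R^A$ with running time $2^{n/100}$ is $(n/10,2^{-n/10})$-weakly sound.
Every such PCP that reads at most $n/10$ bits fails to be weakly sound on infinitely many instances.
\end{restated}

\begin{proof}
List the pairs $(\Pi,V)$ of oracle machines so that each appears infinitely often.
Assign to the $i$th entry a length $n_i$ that is large enough for Proposition \ref{prop:honest} and exceeds both $n_{i-1}$ and $2^{n_{i-1}/100}$.
At all other lengths $A$ is empty and $\tilde A$ is zero.
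We define the oracle at the lengths $n_1,n_2,\dots$ in turn.
At stage $i$ the machines cannot query any later length, so we are in the setting of Section \ref{sec:strategy:def} with $n=n_i$.
There are two cases.

Suppose first that for some $x=(w,\omega)$, some $P\in\Omega_x$, and some coins, $V$ rejects the honest proof when the oracle is $P$.
Put $w$ into $A$, and use $P$ as the extension, with $\eq_w$ over the fields that are too large to query.
The pair is then not perfectly complete.

Otherwise, leave $A$ empty at length $n$ and use the oracle $P_0$ of Proposition \ref{prop:honest}, with zero over the large fields.
Then $1^n$ is a no-instance.
For $S'\subseteq S$, apply the proposition to a list that contains $S$ and $S'$.
Both $F_{S'}$ and the marginal of $F_S$ on $S'$ are within $5\eps$ of the distribution of $G_{S'}(P,x)$ under $\nu$.
So the strategy is $(k,10\eps)$-no-signaling, and $10\eps=2^{-n/10}$.

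Now fix coins $\rho$, let $S$ be the set that $V$ selects on $P_0$, and apply the proposition to $\rho$ and $S$.
For each $(x,P)$ in the support of $\nu$, the verifier performs the same test on $P$ as on $P_0$.
This test accepts $G_S(P,x)$, because the first case does not hold.
Hence it accepts $F_S$ with probability at least $1-5\eps$.

A PCP that obeys the stated bounds on the final oracle is never cut off.
If it is perfectly complete, then the second case holds at each of its infinitely many stages.
\end{proof}

The same proof applies to multilinear oracles.
In that case the relation is $\{(1^n,w):ww\in A,\ |w|=n\}$, and stage $i$ defines $A$ at length $2n_i$.

\section{The Hadamard PCP}
\label{sec:hadamard}

In this section we prove Theorem \ref{thm:hadamard}.
The plan is as before, with a few linear combinations of the equations taking the place of a stable transcript.

Let $\cQ$ be the space of multilinear polynomials of degree at most two in $n$ variables over $\F_2$.
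Its dimension is $d=1+n+\binom n2$.
The \emph{Hadamard proof} of $w\in\F_2^n$ has the bit $u(w)$ at position $u\in\cQ$.
(Positions are often written as vectors and matrices, each of which determines such a polynomial.)
The instance consists of $2n$ independent uniform elements of $\cQ$, and $E$ denotes their span.

The \emph{rank} of $u$ is the rank of the alternating matrix of its quadratic part.
By Dickson's theorem, the quantity $\bias(u)=\E_w(-1)^{u(w)}$ has absolute value at most $2^{-\mathrm{rank}(u)/2}$.
Call $u$ \emph{thin} if its rank is at most $n/5$.
An alternating matrix of rank $2r$ is a sum of $r$ matrices $ab^{\mathsf T}+ba^{\mathsf T}$, so there are at most $2^{n^2/5+n+1}$ thin polynomials.

\begin{lemma}
\label{lm:thin}
With probability $1-o(1)$, the polynomials in $E$ have no common zero and, for every $j\le n$, the span of any $j$ thin polynomials meets $E$ in dimension at most $j/2$.
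\end{lemma}

\begin{proof}
A common zero exists with probability at most $2^n2^{-2n}$.
Fix $j$ and put $r=\lfloor j/2\rfloor+1$.
If the second condition fails for $j$, then some $r$ combinations of the $2n$ polynomials, with linearly independent coefficient vectors, lie in the span of $j$ thin polynomials.
For fixed coefficients these combinations are independent and uniform in $\cQ$.
Since $j<2r$, the probability of failure is at most
\[ 2^{j(n^2/5+n+1)}\cdot2^{2nr}\cdot2^{(j-d)r}\le2^{-r(n^2/10-O(n))}. \]
The sum over $j$ is $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hadamard}]
Assume the conclusion of Lemma \ref{lm:thin}, and let $k=\lfloor n/50\rfloor$ with $n\ge100$.
For a set $S$ of at most $k$ positions define
\[ E_S=\spn\{e\in E: u+e\text{ is thin for some }u\in\spn S\}. \]
We claim that $\dim E_S\le2k$.
If not, choose linearly independent $e_1,\dots,e_{2k+1}\in E$ and elements $u_i\in\spn S$ such that each $u_i+e_i$ is thin.
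The vectors $c$ with $\sum c_iu_i=0$ form a space of dimension at least $k+1$, and each of them satisfies $\sum c_ie_i=\sum c_i(u_i+e_i)$.
So the span of $2k+1$ thin polynomials meets $E$ in dimension at least $k+1$, contrary to the lemma.

Let $b(u)$ be the sum of $\bias(u+e)$ over all $e\in E$ for which $u+e$ is thin.
The case $j=1$ of the lemma gives $b(0)=1$.
Call a subspace $E'$ \emph{suitable} for $S$ if $E_S\subseteq E'\subseteq E$ and $\dim E'\le3k$.
For such a subspace and for $u\in\spn S$, every term of $b(u)$ comes from an element of $E'$.
Hence
\[ \Bigl|\sum_{e\in E'}\bias(u+e)-b(u)\Bigr|\le\xi,\qquad\text{where }\xi=2^{3k-n/10}<1. \]
Taking $u=0$ shows that $\sum_{e\in E'}\bias(e)>0$, so $E'$ has common zeros.
If $w$ is uniform among them, then
\[ \E(-1)^{u(w)}=\frac{\sum_{e\in E'}\bias(u+e)}{\sum_{e\in E'}\bias(e)}. \]
This ratio has absolute value at most one, its numerator is within $\xi$ of $b(u)$, and its denominator is within $\xi$ of $1$.
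It is therefore within $2\xi$ of $b(u)$.

These expectations are the Fourier coefficients of the distribution of $(u(w))_{u\in S}$, and $b(u)$ does not depend on $E'$.
By Parseval's identity and the Cauchy--Schwarz inequality, any two suitable subspaces give distributions on $\bits^S$ at distance at most
\[ \tfrac12\cdot2^{k/2}\cdot4\xi\le2^{1-0.03n}\le2^{-n/50}. \]

Let $F_S$ be the distribution given by $E_S$.
If $S'\subseteq S$ then $E_{S'}$ and $E_S$ are both suitable for $S'$, which proves the no-signaling condition.
Finally, suppose that a test on $S$ accepts the proof of every common zero of a subspace $E_0\subseteq E$ of dimension at most $k$.
The subspace $E_S+E_0$ is suitable for $S$, and the test accepts its distribution with certainty.
So it accepts $F_S$ with probability at least $1-2^{-n/50}$.
\end{proof}

\section{Open problems, limitations of the present approach}
\label{sec:conclusion}

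Our results do not show that SNARGs for $\cls{NP}$ cannot be based on LWE.
They show that a proof by way of no-signaling PCPs must go beyond the Hadamard PCP and its local tests, and must either fail to algebrize or change the notion of soundness.
The following questions remain.

\begin{description}
\item[Removing the oracle.]
If $\cls{NP}=\cls{coNP}$ then weakly sound PCPs exist trivially: the verifier reads its coins as a certificate of non-membership and rejects when the certificate is valid.
An unrelativized version of Theorem \ref{thm:main} must therefore assume or prove a separation.
We do not know whether it follows from a standard hardness assumption.
Our learner relies on seeing the prover's queries, and these have no evident analogue when the prover is given a circuit for the relation.

\item[Efficient cheating strategies.]
A cheating prover for a SNARG runs in polynomial time, so soundness against efficiently samplable strategies might suffice.
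Our strategy makes a number of queries that grows with $2^k$ and $1/\eps$, and its other computation is unbounded.
Theorem \ref{thm:main} says nothing about an analysis that exploits the efficiency of the strategy.

\item[Richer encodings.]
Theorem \ref{thm:hadamard} concerns a proof that lists the quadratic functions of the witness.
It would be interesting to extend it to proofs of the same equations that list functions of higher degree.
The counting in Lemma \ref{lm:thin} does not apply directly, since multiples of the equations are biased.

\item[The exact exponent.]
Relative to our oracle, weak soundness with small locality is possible at error $2^{-n-3}$ and impossible at error $2^{-n/10}$.
We have not tried to optimize the constant, and we do not know the true threshold.
\end{description}

\end{document}
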